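\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}

\title{The sharp threshold for the VC-dimension of spheres in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
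For a compact set $E\subset\R^d$ and $t>0$, consider the traces on $E$ of the spheres of radius $t$ centered in $E$. This class has VC-dimension at most $d+1$. Iosevich, Magyar, A.~McDonald and B.~McDonald asked whether large Hausdorff dimension forces equality. We find the exact threshold for all sufficiently large $d$: if $\dim E>d-1$, then the VC-dimension is $d+1$ for an interval of radii. Subsets of a hyperplane show that $d-1$ cannot be lowered.

We show that this statement is false for $d=3$. For every $d$ and $2\le k\le d$, we also determine the threshold for VC-dimension at least $k$ up to an additive error of $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how thin a subset of $\R^d$ can be before the spheres centered in it lose some of their combinatorial complexity. We measure complexity in the sense of Vapnik and Chervonenkis (see \cite{SB}, Chapter 6).

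\begin{definition}
A family $\cH$ of $\{0,1\}$-valued functions on a set \emph{shatters} a finite subset $C$ if every function $C\to\{0,1\}$ extends to a member of $\cH$. The \emph{VC-dimension} of $\cH$ is the largest size of a shattered set.
\end{definition}

For a compact set $E\subset\R^d$ and $t>0$, let $\cH^d_t(E)$ consist of the indicator functions of the sets $\{x\in E:|x-y|=t\}$, $y\in E$. Its VC-dimension is at most $d+1$. It is at least $1$ exactly when $t$ is a distance determined by $E$, so lower bounds for it generalize the Falconer distance problem \cite{Fal,OAI}.

Iosevich, Magyar, A.~McDonald and B.~McDonald \cite{IMMM} showed that for $d\ge3$ the VC-dimension is at least $3$ for an interval of radii, provided $\dim E$ exceeds an explicit number, close to $d-\frac29$ for large $d$. They asked whether some threshold below $d$ gives the maximal value $d+1$, and observed that none does when $d=2$. A subset of a hyperplane gives VC-dimension at most $d$, so no threshold can be smaller than $d-1$. Our main result says that $d-1$ is the correct value in high dimensions.

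\begin{theorem}\label{main}
There is an absolute constant $d_0$ with the following property. If $d\ge d_0$ and $E\subset\R^d$ is compact with $\dim E>d-1$, then $\cH^d_t(E)$ has VC-dimension $d+1$ for all $t$ in a non-empty open interval.
\end{theorem}

We have not tried to economize on $d_0$, and the proof gives $d_0=10^{23}$. We do not know what happens for $4\le d<d_0$. The dimension $d=3$ does have to be excluded.

\begin{theorem}\label{three}
There is a compact set $E\subset\R^3$ with $\dim E>2$ such that $\cH^3_t(E)$ has VC-dimension at most $3$ for every rational $t>0$.
\end{theorem}

For shattering fewer than $d+1$ points we have a result with no largeness assumption on $d$.

\begin{theorem}\label{general}
Let $2\le k\le d$, and let $E\subset\R^d$ be compact with $\dim E>\max(\lceil d/2\rceil+1,\,k-1)$. Then $\cH^d_t(E)$ has VC-dimension at least $k$ for all $t$ in a non-empty open interval.
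\end{theorem}

\begin{remark}
The threshold in Theorem \ref{general} cannot be taken below $\max(d/2,k-2)$, so it is within $3/2$ of the truth. Indeed, subsets of $\R^{k-2}$ give VC-dimension at most $k-1$, and by \cite{Mathe} there are compact sets of dimension $d/2$ with no isosceles triples.
\end{remark}

\begin{remark}
The question originates in finite fields; see \cite{FIMW,ABC,MDM}. It is also discussed in \cite{McD}, which studies configurations in Ahlfors--David regular sets.
\end{remark}

The difficulty in Theorem \ref{main} is the following. A shattered set of $d+1$ points, together with the centers of the spheres through at least $d$ of them, forms a graph of minimum degree $d$. A typical intersection of $d$ spheres misses $E$, so the configuration cannot be built one point at a time. We instead view it as a pair of dual bases and cut the bases into blocks of bounded size. We prove a smoothing estimate for one block, with losses that do not grow with $d$, and then glue the blocks together.

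Several ingredients are borrowed. Telescoping over mollified configuration integrals comes from \cite{IM,IMMM}, and the lift to the paraboloid is used for simplices in \cite{IPPS}. Removing heavy slabs before an $L^2$ estimate follows the good/bad decomposition of \cite{GIOW}. Obtaining positivity by magnifying the set is in the spirit of \cite{KOS}, although our magnification is anisotropic. The proof of Theorem \ref{general} iterates Ren's radial projection theorem; compare \cite{BOZ}.

\subsection{Notation and conventions}
We write $\br\xi=1+|\xi|$ and $\cL$ for Lebesgue measure. Weak convergence is tested against $C_c$. We call an image measure a \emph{law}, whatever its total mass, and abbreviate ``absolutely continuous'' to a.c. A \emph{uniform} subspace is one drawn from the rotation invariant probability measure on the family in question. We regard $\R^n$ as a chart of the projective space $\PP^n$.

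We write $\dim\nu\ge s$ if $\nu$ vanishes on Borel sets of dimension less than $s$. For each $s'<s$, such a finite measure is a countable sum of compactly supported Frostman measures of exponent $s'$. We call $\nu$ \emph{irreducible} if it vanishes on hyperplanes. We use the following three theorems about a finite measure $\nu$ on $\PP^n$, $n\ge2$, with $\dim\nu\ge s$.

\begin{enumerate}
\item[(M)] (Marstrand--Mattila; \cite{Mat}, Chapters 9 and 10.) Let $e$ be an integer with $1\le e<s$. Let $\Pi$ be a uniform plane of codimension $e$ through a $\nu$-random point. Then the law of $\Pi$ is a.c., and the conditional law $\nu_\Pi$ of the point almost surely has $\dim\nu_\Pi\ge s-e$. We write $\cS(\nu)$ for the set of planes at which the density of the law of $\Pi$ is positive.
\item[(O)] (Orponen \cite{Orp}.) If $s>n-1$, the radial projection of $\nu$ from $\nu$-almost every point is a.c.
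\item[(R)] (Ren \cite{Ren}, Theorem 1.13; see also \cite{BOZ}, Appendix A.) If $\nu$ is irreducible, its radial projection from $\nu$-almost every point has dimension at least $\min(s,n-1)$.
\end{enumerate}

Statements (O) and (R) follow by applying the cited results to pairs of separated Frostman pieces of $\nu$. Ren's theorem excludes pairs lying in a thin plate of mass at least $1/K$. For an irreducible measure there are no such plates once the thickness is small, and one lets $K\to\infty$. We need (R) only for Theorem \ref{general}.

\section{Learning theory perspective on Theorem \ref{main}}

Suppose a learner must identify an unknown sphere of radius $t$ from labeled random samples. For a class of VC-dimension $n$, achieving error $\epsilon$ with probability $1-\delta$ for every distribution requires a constant times $(n+\log(1/\delta))/\epsilon$ samples \cite{SB}. Suppose the learner is also told that the center and the samples lie in $E$. For the radii in Theorem \ref{main}, this information does not lower the VC-dimension at all, even though $E$ may have dimension barely above that of a hyperplane.

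\section{Configuration integrals for dual systems of vectors}

Put $N=d+2$ and $r_0=3\cdot10^6$. In Sections 3 to 5 we assume that $d\ge10^{23}$ and $r\in\{r_0,r_0+1\}$. A \emph{block} is a tuple $z=(X,Y)$ of vectors in $\R^N$, where $X=(x_1,\dots,x_r)$ and $Y=(y_0,y_1,\dots,y_r)$. Let
\[
g(z)=(x_i\cdot y_j-\delta_{ij})_{1\le i\le r,\ 0\le j\le r}\in\R^\kappa,\qquad \kappa=r(r+1),\qquad\Sigma=\{g=0\}.
\]
A \emph{system} assigns to each of the $2r+1$ variables a Radon measure $\mu$ with $\mu(B(x,\delta))\lesssim\delta^{N-2}$ on bounded sets. We write $\boldsymbol\mu$ for the product of these measures. For compactly supported $f$, Plancherel's theorem and Schur's test give
\begin{equation}\label{ball}
\int_{B(\xi,R)}|\widehat{f\mu}|^2\lesssim R^2\|f\|^2_{L^2(\mu)}\qquad(\xi\in\R^N,\ R\ge1).
\end{equation}

\begin{lemma}\label{Lambda}
Let $\varphi\ge0$ be a bump function on $\R^\kappa$ of integral $1$. The measures $\delta^{-\kappa}\varphi(g/\delta)\boldsymbol\mu$ converge weakly, as $\delta\to0$, to a measure $\Lambda$ on $\Sigma\cap\supp\boldsymbol\mu$. It does not depend on $\varphi$, and it is weakly continuous on systems with uniform ball bounds. For bounded Borel functions $F(X)$, $H(Y)$ supported in a fixed bounded set,
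\begin{equation}\label{bilinear}
|\Lambda(F\otimes H)|\lesssim\|F\|_2\|H\|_2,
\end{equation}
with norms taken in the product measures. If $\Psi=\int F_\alpha\otimes H_\alpha\,d\alpha$ with such functions, then for $R\ge1$,
\begin{equation}\label{transfer}
|\Lambda(\Psi)|\lesssim R^\kappa\|\Psi\|_{L^1(\boldsymbol\mu)}+R^{\kappa+2-N/2}\int\|F_\alpha\|_\infty\|H_\alpha\|_\infty\,d\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu,\mu'$ be two of the measures, restricted to a bounded set. We have $|\widehat{f\mu}|^2\lesssim|\widehat{f\mu}|^2*w$ for a fixed rapidly decreasing $w$. The ball bound for $\mu'$ and \eqref{ball} therefore give
\[
\int|\widehat{f\mu}(\theta y)|^2d\mu'(y)\lesssim|\theta|^{2-N}|\theta|^2\|f\|_2^2\qquad(|\theta|\ge1).
\]
Given $\Theta\in\R^\kappa$ with largest entry $\Theta_{ij}$, apply this in the variables $x_i,y_j$ with all others fixed, and then use Cauchy--Schwarz. We get
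\[
B_\Theta(F,H):=\int F(X)H(Y)e^{2\pi i\Theta\cdot g}\,d\boldsymbol\mu=O\big(\br\Theta^{2-N/2}\|F\|_2\|H\|_2\big).
\]
This bound is integrable in $\Theta$. Fourier inversion and dominated convergence show that the limit exists, that it is weakly continuous, and that $\Lambda(F\otimes H)=\int B_\Theta(F,H)\,d\Theta$ for continuous $F,H$. In particular the $X$- and $Y$-marginals of $\Lambda$ locally have $L^2$ densities, so the formula extends to bounded Borel functions. This proves \eqref{bilinear}. Splitting the integral at $|\Theta|=R$ proves \eqref{transfer}.
\end{proof}

For $z\in\Sigma$ with $y_0\neq0$, put
\[
V=\operatorname{span}(x_1,\dots,x_r)\subset y_0^\perp,\qquad W=\operatorname{span}(y_0,\dots,y_r),\qquad\pi(z)=(y_0,V,W).
\]
Two facts follow directly from the definition of $\Lambda$.
\begin{enumerate}
\item[(L1)] Suppose an invertible linear map of $z$ multiplies $\boldsymbol\mu$ by a constant and transforms $g$ by an invertible linear map. Then it multiplies $\Lambda$ by a constant. It preserves $\Lambda$ if it preserves $\boldsymbol\mu$ and its action on $g$ has determinant $1$.
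\item[(L2)] Suppose all the $x_i$ carry Lebesgue measure. Then, up to a smooth positive density, $\Lambda$ is obtained by choosing $Y$ from the product measure, and then $X$ from Lebesgue measure on the affine space $\{g(\cdot,Y)=0\}$. In particular, given $Y$, the law of $V$ is equivalent to the uniform law on $r$-dimensional subspaces of $y_0^\perp$.
\end{enumerate}

For a finite measure $\mu$ with compact support in $\R^N\setminus\{0\}$, let $\cone(\mu)=\int_\R|s|^{N-1}(x\mapsto sx)_*\mu\,ds$. We call measures of this form \emph{conical}.

\begin{definition}
Let $0<\e\le1$. A conical measure is \emph{$(K,\e)$-admissible} if, within the unit ball and for all $\delta>0$, it gives mass at most
\begin{itemize}
\item $K\delta^{N-2}$ to every $\delta$-ball,
\item $K\delta^\e$ to the $\delta$-neighborhood of every affine hyperplane,
\item $K\delta$ to the $\delta$-neighborhood of every affine plane of codimension two.
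\end{itemize}
\end{definition}

By homogeneity, similar bounds hold in every ball. Lebesgue measure is admissible, and the next lemma gives the other examples we need.

\begin{lemma}\label{quadric}
Let $Q$ be a quadratic form of norm at most $K$, with $Q(x)\ge|x|^2/K$ on some four-dimensional subspace. Let $\mu$ be a conical measure on $\{Q=0\}$ with $\mu(B(x,\delta))\le K\delta^{N-2+\e}$ in the unit ball. Then $\mu$ is $(K',\e)$-admissible, where $K'$ depends only on $K$ and $N$.
\end{lemma}

\begin{proof}
Let $\Pi$ be an affine plane of codimension $j\in\{1,2\}$. Its direction contains a two-dimensional subspace on which $Q\ge|x|^2/K$. On each translate of this subspace, the set $\{|Q|\le C\delta\}$ has area $O(\delta)$. So the points of $B(0,2)$ within $2\delta$ of both $\Pi$ and the quadric have volume $O(\delta^{j+1})$. The set to be measured is therefore covered by $O(\delta^{j+1-N})$ balls of radius $\delta$, and it has mass $O(\delta^{j-1+\e})$.
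\end{proof}

In our application $\e$ is less than $\dim E-(d-1)$, so it may be arbitrarily small. The next lemma replaces it by an absolute exponent, and this is why $d_0$ does not depend on $E$. For $\xi\ne0$, define the slab $Z(\xi,\delta)=\{y:|\xi\cdot y|\le\delta|\xi||y|\}$.

\begin{lemma}[Pruning lemma]\label{prune}
Let $\mu$ be supported in a fixed annulus and satisfy the three bounds in the definition of admissibility. For each $L\ge1$ there is a Borel set $G\subset\R^N\times\R^N$, invariant under non-zero dilations of each factor, with $(\mu\times\mu)(G^c)\lesssim L^{-\e/20}$, whose sections satisfy
\[
\mu\big(G(x)\cap Z(\xi,\delta)\big)\lesssim(L\delta)^{1/10}\qquad\text{whenever }x\in Z(\xi,\delta).
\]
\end{lemma}

\begin{proof}
Fix a dyadic $\delta$, and call $Z(\xi,\delta)$ heavy if its mass exceeds $\delta^{1/10}$. Take a maximal family of heavy slabs $Z(\xi_a,\delta)$, $1\le a\le h$, whose normal lines make angles at least $\delta^{1/2}$ with each other. Any two of them overlap in mass $O(\delta^{1/2})$, by the codimension two bound. If $s\ge h\delta^{1/10}$ is the sum of their masses, Cauchy--Schwarz gives
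\[
s^2\lesssim s+h^2\delta^{1/2}\le s+s^2\delta^{3/10}.
\]
Hence $h\lesssim\delta^{-1/10}$.

Every heavy slab lies in one of the sets $Z_a=Z(\xi_a,2\delta^{1/2})$. Let $\mathcal B_\delta=\bigcup_aZ_a\times Z_a$. The points lying in two of the $Z_a$ at an angle of at least $\delta^{1/4}$ have mass $O(h^2\delta^{1/4})=O(\delta^{1/20})$. The section of $\mathcal B_\delta$ at any other point lies in a single slab of width $O(\delta^{1/4})$, and so has mass $O(\delta^{\e/4})$. Thus $(\mu\times\mu)(\mathcal B_\delta)\lesssim\delta^{\e/20}$.

Let $G$ be the complement of $\bigcup_{\delta\le1/L}\mathcal B_\delta$. A slab of dyadic width $\delta\le1/L$ through $x$ is either not heavy or disjoint from $G(x)$. Other widths follow by rounding up, the claim being trivial for $\delta\gtrsim1/L$.
\end{proof}

\section{Bounds on the configuration integral of a block}

A \emph{cutoff} is a smooth radial function $0\le\phi\le1$ with compact support in $\R^N\setminus\{0\}$. Let $\psi_\lambda=\lambda^N\psi(\lambda\,\cdot)$, where $\psi\ge0$ is a bump function of integral $1$.

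Let $S$ be a set of at most $r/2$ of the variables $x_1,\dots,x_r,y_1,\dots,y_r$. We call these variables, and also $y_0$, \emph{frozen}. Let $\pi_S(z)$ consist of $\pi(z)$ and the values of the variables in $S$.

\begin{proposition}\label{block}
Let $\Lambda$ come from a system of $(K,\e)$-admissible measures, each multiplied by a cutoff $\phi$. Let $\Lambda^\lambda_S$ be obtained by convolving every unfrozen measure with $\psi_\lambda$. Then, in total variation and for large $\lambda$,
\[
\|(\pi_S)_*\Lambda-(\pi_S)_*\Lambda^\lambda_S\|\le C\lambda^{-\e_1},
\]
where $C$ and $\e_1>0$ depend only on $N,K,\e,\phi$.
\end{proposition}

\begin{proof}
We have $\Lambda_S^\lambda\to\Lambda$ weakly. Pass from $\lambda$ to $2\lambda$ one variable at a time. It then suffices to show that $\|(\pi_S)_*\Lambda'\|\lesssim\lambda^{-\e_1}$, where in $\Lambda'$ one distinguished unfrozen measure is convolved with $\psi_{2\lambda}-\psi_\lambda$, and the other unfrozen ones with $\psi_\lambda$ or $\psi_{2\lambda}$. All of these measures are supported in a fixed annulus.

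\smallskip
\emph{Step 1: a group of shears.} Put $q=4000$, $p=10^6$ and $\gamma=1/100$. Choose disjoint sets $A,B\subset\{1,\dots,r\}$ with $|A|=q$ and $|B|=p$, so that the variables $x_i$ $(i\in A)$ and $y_j$ $(j\in B)$ are unfrozen and include the distinguished one. We call these variables \emph{moving}. Let $A_0=A\cup\{0\}$. For $\tau\in\R^{A_0\times B}$, define $z^\tau$ by
\[
x_i\mapsto x_i+\sum_{j\in B}\tau_{ij}x_j\quad(i\in A),\qquad y_j\mapsto y_j-\sum_{i\in A_0}\tau_{ij}y_i\quad(j\in B).
\]
This group action preserves $\Sigma$ and $\pi_S$.

Let $\boldsymbol\mu_*$ and $\Lambda_*$ be obtained by giving Lebesgue measure to the moving variables. By (L1), the action preserves $\Lambda_*$. Write $\nu_i$ and $\eta_j$ for the measures of the moving variables before convolution, and $k_i,k_j$ for the kernels. Then
\[
\Lambda'=F\Lambda_*,\qquad F=\prod_{i\in A}(\nu_i*k_i)(x_i)\prod_{j\in B}(\eta_j*k_j)(y_j).
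\]
Apply Lemma \ref{prune}, with $L$ to be chosen, to the sum of the measures of the original system and their convolutions with $\psi_\lambda$ and $\psi_{2\lambda}$. Let $\eta_j^{y_0}$ be the restriction of $\eta_j$ to the cone $G(y_0)$, and let $w_j=|\widehat{\eta_j^{y_0}}|^2$.

\smallskip
\emph{Step 2: decay of $w_j$ along fibers.} Put $P\zeta=(\zeta\cdot y_i)_{i\in A_0}$. For dyadic $T\ge1$, let $R=T^{1/80}$ and
\[
\Omega_T=\{\zeta:T\le\br\zeta<2T,\ |\zeta\cdot y_0|\le T^{1/2}\},\qquad a_{j,T}=\sup_\omega\int_{\Omega_T\cap\{|P\zeta-\omega|\le1\}}w_j(\zeta)\,d\zeta .
\]
We first claim that
\begin{equation}\label{small}
\int_{B(\zeta,R)}w_j\lesssim L\,T^{-1/40}\qquad(\zeta\in\Omega_T).
\end{equation}
We may assume that $T$ is large. The slab $Z=Z(\zeta,CT^{-1/2})$ contains $y_0$, so $\eta_j^{y_0}(Z)\lesssim LT^{-1/20}$. By \eqref{ball}, the part of $\eta_j^{y_0}$ in $Z$ contributes $O(R^2LT^{-1/20})$. Outside $Z$ we have $|\zeta'\cdot y|\ge T^{1/2}|y|$ for all $\zeta'\in B(\zeta,R)$. The remaining part is a conical measure times $\phi$, so integration by parts along rays shows that its Fourier transform on $B(\zeta,R)$ is smaller than any power of $T$. This proves \eqref{small}.

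Square the integral defining $a_{j,T}$, and separate the pairs $\zeta,\zeta'$ at distance at most $R$ from the rest. This gives $a_{j,T}^2\lesssim LT^{-1/40}a_{j,T}+b_{j,T}$, where $b_{j,T}$ is the integral of $w_j(\zeta)w_j(\zeta')$ over the pairs in $\Omega_T$ with
\[
|\zeta-\zeta'|>R,\qquad|P(\zeta-\zeta')|\le2.
\]
For such a pair, all the $y_i$ with $i\in A_0$ lie in $Z(\zeta-\zeta',C/R)$. Fix $y_0$ and integrate over $y_i\in G(y_0)$, $i\in A$. By Lemma \ref{prune} and \eqref{ball}, the integral of $b_{j,T}$ is
\[
O\big(T^4(L/R)^{q/10}\big)=O\big(L^{q/10}T^{-1}\big).
\]
Hence the integral of $a_{j,T}$ is $O(L^{q/20}T^{-1/40})$.

Let $\mathcal E_1$ be the set of $(y_i)_{i\in A_0}$ such that $y_i\in G(y_0)$ for $i\in A$ and $\sum_{j,T}T^{2\gamma}a_{j,T}\le L^q$. Since $2\gamma<1/40$, its complement has measure $O(L^{-\e/20})$. On $\mathcal E_1$, for every $\omega\in\R^{A_0}$ with $\omega_0=0$,
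\begin{equation}\label{fiber}
\int w_j(\zeta)\br\zeta^\gamma\br{P\zeta-\omega}^{-2q}\,d\zeta\lesssim L^q\br\omega^{-\gamma}.
\end{equation}
To see this, use $\br\omega^\gamma\lesssim\br\zeta^\gamma\br{P\zeta-\omega}^\gamma$, and on each $\Omega_T$ sum over unit balls in $\R^{A_0}$. Outside $\bigcup_T\Omega_T$ we have $\br{P\zeta-\omega}\gtrsim\br\zeta^{1/2}$, and \eqref{ball} suffices.

\smallskip
\emph{Step 3: discarding the bad part.} Let $\mathcal E_2$ be the set of $(x_j)_{j\in B}$ with $(x_j,x_{j'})\in G$ whenever $j\ne j'$. Put
\[
F^\flat=1_{\mathcal E_1}1_{\mathcal E_2}\prod_{i\in A}(\nu_i*k_i)(x_i)\prod_{j\in B}(\eta_j^{y_0}*k_j)(y_j).
\]
Let $\overline F$ be defined like $F$, with the kernels replaced by their absolute values. Then
\[
|F-F^\flat|\le\overline F\cdot\Big(1_{\mathcal E_1^c}+1_{\mathcal E_2^c}+\sum_{j\in B}\frac{(\eta_j-\eta_j^{y_0})*|k_j|}{\eta_j*|k_j|}(y_j)\Big).
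\]
The measure $\overline F\Lambda_*$ comes from a system with ball bounds independent of $\lambda$. Each term in parentheses takes values in $[0,1]$, depends on $X$ alone or on $Y$ alone, and has integral $O(L^{-\e/20})$ for the product measure of that system. So \eqref{bilinear} gives
\begin{equation}\label{bad}
\Lambda_*(|F-F^\flat|)\lesssim L^{-\e/40}.
\end{equation}

\emph{Step 4: averaging over the shears.} Let $u$ be a Borel function of $\pi_S(z)$ with $|u|\le1$. Let $\mathcal D$ be a product of large balls containing $z^\tau$ whenever $F^\flat(z)\ne0$ and $|\tau|\le1$. If $z\in\Sigma$, $|y_0|\approx1$, and $z,z^\tau$ both lie in $\mathcal D$, then $|\tau|\lesssim1$. So the invariant function $v(z)=\int1_{\mathcal D}(z^\tau)\,d\tau$ is comparable to $1$ at points of $\Sigma$ where $F^\flat\neq0$. By invariance of $\Lambda_*$,
\[
\int uF^\flat\,d\Lambda_*=\int_{\mathcal D}\frac uv\,\Psi\,d\Lambda_*,\qquad\Psi(z)=\int\chi(\tau)F^\flat(z^\tau)\,d\tau,
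\]
where $\chi$ is a bump function equal to $1$ on a large ball. Thus
\begin{equation}\label{CS}
|\Lambda_*(uF^\flat)|^2\lesssim\Lambda_*(1_{\mathcal D}\Psi^2).
\end{equation}

The formula for $\Psi$ makes sense off $\Sigma$, and we first estimate it in $L^2(\boldsymbol\mu_*)$. In the moving variables $\Psi$ is a convolution of $F^\flat$, with multiplier $\widehat\chi\big((\zeta_j\cdot y_i-\xi_i\cdot x_j)_{i,j}\big)$, where $\xi_0=0$. Write $\Xi=(\xi_i)$ and $\Xi x=(\xi_i\cdot x)_{i\in A_0}$. The distinguished kernel satisfies $|\widehat k(\xi)|^2\lesssim(\br\xi/\lambda)^\gamma$. By Plancherel's theorem and \eqref{fiber}, the integral of $\Psi^2$ in the moving variables is at most a constant times
\[
\lambda^{-\gamma}L^{pq}\,1_{\mathcal E_2}\int\br\Xi^\gamma\prod_{i\in A}|\widehat{\nu_i}(\xi_i)|^2\prod_{j\in B}\br{\Xi x_j}^{-\gamma}\,d\Xi.
\]

Now integrate in $(x_j)_{j\in B}$. Let $\xi$ be the longest of the $\xi_i$, and let $j_0$ minimize $|\xi\cdot x_j|/|x_j|$. Any slab $Z(\xi,\delta)$ containing some $x_j$ contains $x_{j_0}$. Since $\gamma<1/10$, Lemma \ref{prune} shows that, for fixed $x_{j_0}$, the integral in each other $x_j$ is $O(L\br\Xi^{-\gamma})$. By \eqref{ball}, the integral of $\prod|\widehat{\nu_i}(\xi_i)|^2$ over $|\Xi|\le\rho$ is $O(\rho^{2q})$. Since $\gamma(p-2)>2q$, we conclude that
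\[
\|\Psi^2\|_{L^1(\boldsymbol\mu_*)}\lesssim L^{2pq}\lambda^{-\gamma}.
\]

\emph{Step 5: returning to $\Sigma$.} The shears act on $X$ and $Y$ separately. So $1_{\mathcal D}\Psi^2$ is an integral, over two copies of $\tau$, of products of a function of $X$ and a function of $Y$. Each convolution in $F^\flat$ is $O(\lambda^2)$. By \eqref{transfer}, for any $R'\ge1$,
\[
\Lambda_*(1_{\mathcal D}\Psi^2)\lesssim(R')^\kappa L^{2pq}\lambda^{-\gamma}+(R')^{\kappa+2-N/2}\lambda^{4(p+q)}.
\]
Take $R'=\lambda^{\gamma/(2\kappa)}$ and $L=\lambda^{\gamma/(8pq)}$. The first term is $\lambda^{-\gamma/4}$. The second is at most $\lambda^{-1}$, because $N>10^{23}$ and $\kappa<10^{13}$. Together with \eqref{bad} and \eqref{CS}, this proves the proposition.
\end{proof}

Now consider a system of admissible measures with no cutoff, and let $\Lambda_S$ be obtained by giving Lebesgue measure to all unfrozen variables. Letting the cutoff increase to $1$ in Proposition \ref{block}, we obtain
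\begin{equation}\label{ac}
(\pi_S)_*\Lambda\ll(\pi_S)_*\Lambda_S.
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection{Initial reductions and outline of section}
For $x,y\in\R^d$, put
\[
\tilde x=(1,x,|x|^2),\qquad y^*=(|y|^2-t^2,-2y,1),\qquad\text{so that}\quad\tilde x\cdot y^*=|x-y|^2-t^2.
\]
Let $\mathcal X$ and $\mathcal Y$ be the cones of real multiples of the vectors $\tilde x$ and $y^*$, for $x,y\in E$. Each lies on a quadric of signature $(N-1,1)$. We must find $x_1,\dots,x_{N-1}\in\mathcal X$ and, for each $J\subset\{1,\dots,N-1\}$, a non-zero $y\in\mathcal Y$ such that $x_j\cdot y\ne0$ exactly when $j\in J$. This problem is unchanged if we replace $(\mathcal X,\mathcal Y)$ by $(M\mathcal X,M^{-T}\mathcal Y)$ with $M\in GL_N$.

Partition $\{1,\dots,N-1\}$ into sets $B_1,\dots,B_b$ of sizes $r_l\in\{r_0,r_0+1\}$. Let $\nu,\eta$ be admissible. Define a measure $\mathbf m$ by choosing $y_0$ according to $\eta$, and then independent uniform subspaces $W_l\ni y_0$ of dimension $r_l+1$. Put $V_l=(\sum_{l'\ne l}W_{l'})^\perp$. Given $y_0$, the space $V_l$ is a uniform $r_l$-dimensional subspace of $y_0^\perp$, independent of $W_l$. Let $m_l$ be the law of $(y_0,V_l,W_l)$.

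Fix a cutoff $\phi$, and let $\Lambda_l$ be the measure on blocks of size $r_l$ in which every $x_i$ carries $\phi\nu$ and every $y_j$ carries $\phi\eta$. By \eqref{ac} and (L2), $\pi_*\Lambda_l=\Phi_l\,m_l$ for some density $\Phi_l$. We call the pair $(\nu,\eta)$ \emph{good} if, for some cutoff,
\begin{equation}\label{overlap}
\int\prod_{l=1}^b\min\big(1,\Phi_l(y_0,V_l,W_l)\big)\,d\mathbf m>0.
\end{equation}
An admissible pair which dominates a good pair is good.

\begin{lemma}\label{open}
If $(K,\e)$-admissible pairs $(\nu_i,\eta_i)$ converge weakly to a good pair, then they are good for large $i$.
\end{lemma}

\begin{proof}
By Proposition \ref{block} with $S=\varnothing$, replacing each $\Phi_l$ by the density $\Phi_l^\lambda$ of the mollified system changes \eqref{overlap} by $O(\lambda^{-\e_1})$, uniformly in the pair. By (L2), $\Phi_l^\lambda$ is obtained by integrating a continuous, compactly supported function over the fibers of the submersion $\pi$. For fixed $\lambda$ it is therefore continuous, and it converges uniformly as $i\to\infty$. Hence the integrals \eqref{overlap} converge.
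\end{proof}

In Subsection \ref{lower} we find a good pair on a linear image of $(\mathcal X,\mathcal Y)$, for an interval of $t$. In Subsection \ref{finish} we use it to build the configuration.

\subsection{The lower bound}\label{lower}
We begin with a model case.

\begin{lemma}\label{model}
Let $\nu'$ and $\eta'$ be non-zero conical measures on $\R^5$. If $\nu=\nu'\times\cL^{N-5}$ and $\eta=\cL^{N-5}\times\eta'$ are admissible, then $(\nu,\eta)$ is good.
\end{lemma}

\begin{proof}
Work with one block and no cutoff. Let $\mathcal A$ be a Borel set with $\Lambda(\pi^{-1}\mathcal A)=0$. We show that $\Lambda_\varnothing(\pi^{-1}\mathcal A)=0$. By (L2), this means that the sets $\{\Phi_l>0\}$ increase to a set of full $m_l$-measure as $\phi$ increases to $1$, which gives \eqref{overlap}.

Let $x_i'$ be the first five coordinates of $x_i$, let $y_j'$ be the last five of $y_j$, and let $w$ be the collection of all of these. We may restrict to blocks in which the middle $N-10$ coordinates of $y_0,\dots,y_r$ are linearly independent, since by \eqref{bilinear} the others form a null set. There $g$ is a submersion for fixed $w$. Hence
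\[
\Lambda=\int\ell_w\,d\big((\nu')^r\times(\eta')^{r+1}\big)(w),
\]
where $\ell_w$ is a smooth positive measure on the part of $\Sigma$ over $w$. The same formula holds for $\Lambda_\varnothing$, with Lebesgue measure on all entries of $w$ except $y_0'$. Call $w$ \emph{null} if $\ell_w(\pi^{-1}\mathcal A)=0$. Almost every $w$ for the first product measure is null, and we must prove the same for the second.

For $h\in GL_r$ and $c\in\R^r$, consider the map
\[
X\mapsto Xh,\qquad(y_1,\dots,y_r)\mapsto(y_1,\dots,y_r)h^{-T}+y_0c^T.
\]
It preserves $\Sigma$ and $\pi$, and it acts on $w$ preserving nullity. Let $X'$ be the $5\times r$ matrix of the $x_i'$, and let $\overline Y$ be the $4\times r$ matrix of the images $\bar y_j$ of $y_j'$ in $\R^5/\R y_0'$. Put
\[
C=X'\overline Y^T=\sum_ix_i'\otimes\bar y_i.
\]
If $X'$ has rank $5$ and $C$ has rank $4$, the orbit of $w$ is determined by $(y_0',C)$. Indeed, $X'$ has a right inverse $\iota$ with $\iota C=\overline Y^T$. In a basis made of the columns of $\iota$ and a basis of $\ker X'$, we have $X'=(I\ \,0)$ and $\overline Y=(C^T\ \,0)$.

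The measures $\nu',\eta'$ vanish on hyperplanes. So almost surely $X'$ has rank $5$ and the tensors $x_i'\otimes\bar y_i$ span $\R^{5\times4}$. Dilations preserve the null sets of $\nu'$. By Fubini's theorem, for $\eta'$-almost every $y_0'$ there is such a $w$ which is null after the substitution $x_i'\mapsto s_ix_i'$, for almost every $s\in\R^r$. The matrices $\sum s_ix_i'\otimes\bar y_i$ cover almost all of $\R^{5\times4}$. So, for this $y_0'$, Lebesgue almost every $w$ lies in a null orbit.
\end{proof}

The model arises by magnifying a measure around a typical five-dimensional subspace. For $\sigma>0$, put $I_\sigma(\mu)=\iint|x\wedge\bar x|^{-\sigma}d\mu(x)\,d\mu(\bar x)$.

\begin{lemma}\label{zoom}
Let $\mu$ have compact support in $\R^N\setminus\{0\}$, with $I_\sigma(\mu)<\infty$ for some $N-3<\sigma<N-1$. Let $M$ be a standard Gaussian $N\times N$ matrix, and put
\[
D_i=\operatorname{diag}(I_5,\,iI_{N-10},\,i^2I_5),\qquad\mu_i=(\det D_i)\,(D_iM)_*\mu.
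\]
\begin{enumerate}[(i)]
\item For each $\rho$, we have $\sup_i\EE\,I_\sigma(\mu_i|_{B(0,\rho)})<\infty$.
\item There is a random measure $\mu^M$ on $\R^5$ such that every subsequence has a further subsequence along which $\mu_i\to\mu^M\times\cL^{N-5}$ weakly, almost surely.
\item Almost surely, $\mu^M\ne0$ if and only if $M^{-1}(\R^5\times0)\in\cS(\mu)$, where $\mu$ is viewed on $\PP^{N-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $x,\bar x$, and let $h$ be the component of $\bar x$ orthogonal to $x$. The vectors $a=D_iMx$ and $c=D_iMh$ are independent, and the images of $x,\bar x$ have wedge product $a\wedge c$. After multiplication by $\det D_i$, their densities are $O(1)$ and $O(|h|^{-N}e^{-|c'|^2/2|h|^2})$ respectively, where $c'$ denotes the first five coordinates. Since $\sigma<N-1$, we have $\int_{|a|\le\rho}|a\wedge c|^{-\sigma}da\lesssim|c|^{-\sigma}$. Since $N-5<\sigma<N$, the integral in $c$ is then $O(|h|^{-\sigma})$. Now integrate in $x$ and $\bar x$.

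(ii) Let $M'$ consist of the first five rows of $M$, and $M''$ of the others. The density of $(M''x,M''\bar x)$ is continuous, and its maximum, attained at the origin, is $(2\pi|x\wedge\bar x|)^{5-N}$. This is $\mu\times\mu$-integrable. Let $f$ be bounded and continuous, with bounded support in the last $N-5$ variables, and let $\bar f$ be its integral in those variables. By dominated convergence, as $i,j\to\infty$,
\[
\EE\,\mu_i(f)\mu_j(f)\to\iint(2\pi|x\wedge\bar x|)^{5-N}\,\EE\big[\bar f(M'x)\bar f(M'\bar x)\big]\,d\mu\,d\mu.
\]
So $\mu_i(f)$ converges in $L^2$, and the limit is zero if $\bar f=0$. Using a countable dense family of test functions, we obtain an almost sure limit along a subsequence. It is invariant under translations in the last $N-5$ variables.

(iii) Apply this convergence to $f$ depending only on the last $N-5$ variables. For every bounded continuous $u$, we get
\[
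\EE\big[u(M)\|\mu^M\|\big]=\int(2\pi|x|^2)^{(5-N)/2}\,\EE[u(M)\mid M''x=0]\,d\mu(x).
\]
On the right, $\ker M''$ is a uniform subspace through $x$. Given this kernel, the law of $M$ is equivalent to its conditional law under the original Gaussian measure. This proves (iii).
\end{proof}

The next lemma selects the radius. For later use we state it in two settings: either $\mu$ lives on $\R^{n-1}$ and $p(x)=(x,|x|^2)$, or $\mu$ lives on a sphere about the origin in $\R^n$ and $p(x)=x$. In both, for $x,y\in\supp\mu$, the equation $|x-y|^2=\tau$ says that $p(x)$ lies in a hyperplane $H_{y,\tau}\subset\R^n$.

\begin{lemma}\label{radius}
Let $\mu\neq0$ be compactly supported, with $\dim\mu\ge s>\max(\ell+1,n-\ell)$ for an integer $\ell\ge1$. Let $\rho_\tau$ be the law of a uniform $\ell$-plane in $H_{y,\tau}$, with $y$ distributed by $\mu$. Then $\rho_\tau$ is a.c., and $\rho_\tau$-almost every plane lies in infinitely many of the hyperplanes $H_{y,\tau}$, $y\in\supp\mu$. Moreover, $\rho_\tau(\cS(p_*\mu))>0$ for all $\tau$ in a non-empty open subinterval of $(0,\infty)$.
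\end{lemma}

\begin{proof}
The normal direction of $H_{y,\tau}$ is a locally bi-Lipschitz function of $y$. The hyperplanes containing a given $\ell$-plane form a plane of codimension $\ell+1$ in the dual projective space. So the first two claims are (M) in the dual space.

Write $\cS=\cS(p_*\mu)$. By definition of $\cS$, almost every $\ell$-dimensional direction has a set of translates of positive measure in $\cS$. Under $\int_\R\rho_\tau\,d\tau$ the direction has an a.c. law. Given the direction, the position has a law equivalent to Lebesgue measure, because $H_{y,\tau}$ runs through a full parallel family as $\tau$ varies. Hence $\rho_\tau(\cS)>0$ for a set of $\tau$ of positive measure.

Changing $\tau$ slightly moves all the $H_{y,\tau}$ by one map close to the identity. This map is a translation in the first setting, and a dilation in the second (apart from one value of $\tau$). Since $\rho_\tau$ is a.c., the continuity of these group actions on $L^1$ shows that $\rho_\tau(\cS)>0$ on an open interval. Almost every plane in $\cS$ meets $p(\supp\mu)$, so each such $\tau$ is a squared distance, and the interval lies in $(0,\infty)$.
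\end{proof}

\begin{proposition}\label{good}
Let $d-1<\sigma<\dim E$. For all $t$ in a non-empty open interval there are $M_0\in GL_N$ and a good pair $(\nu,\eta)$ supported on $M_0\mathcal X$ and $M_0^{-T}\mathcal Y$, such that $\eta$ has dimension at least $\sigma$ when viewed on $\PP^{N-1}$.
\end{proposition}

\begin{proof}
Let $\mu$ be a Frostman measure on $E$ of exponent greater than $\sigma$, with lifts $\tilde\mu$ and $\mu^*$. Both have finite $I_\sigma$. Apply Lemma \ref{radius} with $n=d+1$ and $\ell=4$, and fix $t$ with $t^2$ in the resulting interval.

Choose $y$ according to $\mu$, a uniform five-dimensional subspace $U^*\ni y^*$, and a uniform five-dimensional subspace $U\perp U^*$. Then $U$ has law $\rho_{t^2}$, and $U^*\in\cS(\mu^*)$ almost surely. By (M), the law of $(U,U^*)$ is a.c. with respect to the uniform law on perpendicular pairs. So a uniform perpendicular pair lies in $\cS(\tilde\mu)\times\cS(\mu^*)$ with positive probability. For Gaussian $M$, the spaces $M^{-1}(\R^5\times0)$ and $M^T(0\times\R^5)$ form a uniform perpendicular pair.

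Apply Lemma \ref{zoom} to $\tilde\mu$ with the maps $D_iM$. Apply it also, with the coordinates reversed, to $\mu^*$ with the maps
\[
i^2(D_iM)^{-T}=\operatorname{diag}(i^2I_5,\,iI_{N-10},\,I_5)\,M^{-T}.
\]
The law of $M^{-T}$ is equivalent to the Gaussian law, so almost sure statements and tightness of the energies carry over. We can therefore fix $M$ and a sequence of indices $i$ with two properties. First, both magnified measures converge to non-zero product measures. Second, for each integer $j$, both of their energies on $B(0,j)$ are bounded along some subsequence. The cones over the limits have the form
\[
\nu_\infty=\nu'\times\cL^{N-5},\qquad\eta_\infty=\cL^{N-5}\times\eta'.
\]

Fix $j$. Restrict the magnified measures to $B(0,j)$, and delete the points where the potential $\int|x\wedge\bar x|^{-\sigma}$ exceeds a large constant, losing mass at most $1/j$. Let $\nu_{i,j},\eta_{i,j}$ be the cones over what remains. The magnified measures are supported away from the origin, uniformly in $i$. So these cones give mass $O_j(\delta^{\sigma+1})$ to $\delta$-balls in the unit ball, and $\sigma+1>N-2$.

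They also lie on quadrics with bounded coefficients. The restriction of each quadratic form to the five unmagnified coordinates is independent of $i$, and is positive definite on a four-dimensional subspace. By Lemma \ref{quadric}, the measures $\nu_{i,j},\eta_{i,j}$ are admissible, uniformly in $i$. Pass to weak limits $\nu_{\infty,j}\le\nu_\infty$ and $\eta_{\infty,j}\le\eta_\infty$. As $j\to\infty$, these converge to $\nu_\infty,\eta_\infty$ in total variation on bounded sets.

It follows that $\dim\nu_\infty\ge\sigma+1$, and so $\dim\nu'\ge\sigma+6-N>3$. Hence some non-zero restriction of $\nu'$ to a cone is locally Frostman with an exponent greater than $3$. Let $\nu_0\le\nu_\infty$ be its product with $\cL^{N-5}$, and define $\eta_0\le\eta_\infty$ in the same way. These measures lie on the limiting quadrics, so $(\nu_0,\eta_0)$ is good by Lemmas \ref{quadric} and \ref{model}.

By Lemma \ref{open}, the pair $(\min(\nu_0,\nu_{\infty,j}),\min(\eta_0,\eta_{\infty,j}))$ is good for some $j$. Then $(\nu_{\infty,j},\eta_{\infty,j})$ is good. By Lemma \ref{open} again, so is $(\nu_{i,j},\eta_{i,j})$ for some $i$. Take $M_0=D_iM$.
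\end{proof}

\subsection{Completing the configuration}\label{finish}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t$ and $(\nu,\eta)$ from Proposition \ref{good}, and rename the transformed cones $\mathcal X,\mathcal Y$. Choose $(y_0,W_1,\dots,W_b)$ according to $\mathbf m$, restricted to the set where every $\Phi_l$ is positive. Then, independently for each $l$, choose a block indexed by $B_l$ from the conditional law of $\Lambda_l$ given $(y_0,V_l,W_l)$. Since $V_l\perp W_{l'}$ for $l\ne l'$, we obtain $x_i\in\mathcal X$ and non-zero $y_j\in\mathcal Y$ with
\[
x_i\cdot y_j=\delta_{ij}\qquad(1\le i\le N-1,\ 0\le j\le N-1).
\]
This handles the sets $J$ with $|J|\le1$. We fix $J$ with $|J|\ge2$, and show that a suitable vector exists almost surely.

Let $J_l=J\cap B_l$. With independent standard Gaussians $a_j,c_j$, put
\[
v_l=\Big(\sum_{j\in J_l}a_jy_j,\ \sum_{j\in J_l}c_jy_j\Big)\in(\R^N/\R y_0)^2,\qquad v=\sum_lv_l.
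\]
We claim that, under $\Lambda_l$, the law of $(y_0,V,W,v_l)$ is a.c. with respect to a measure
\begin{equation}\label{kernel}
d\eta(y_0)\,dV\,Q_l(y_0;dW,dv_l),
\end{equation}
where $dV$ is uniform and $Q_l$ is a probability kernel of one of two types. In type (a), the law of $v_l$ is equivalent to the one obtained from independent $\eta$-distributed vectors $y_j$. In type (b), the law of $v_l$ is a.c.

If $|J_l|\le r_l/2$, freeze $S=\{y_j:j\in J_l\}$. Then \eqref{ac} and (L2) give \eqref{kernel} with type (a).

Otherwise freeze $S=\{x_i:i\in B_l\setminus J_l\}$. The span of $y_0$ and the $y_j$, $j\in J_l$, is $W\cap S^\perp$, which is determined by $\pi_S$. Given the block, the law of $v_l$ is equivalent to Lebesgue measure on pairs in this span, modulo $y_0$. So by \eqref{ac} we may replace $\Lambda_l$ by $\Lambda_S$. By (L1), the null sets of $\Lambda_S$ are preserved by dual changes of basis in the variables $(x_j,y_j)_{j\in J_l}$. We may therefore replace $v_l$ by $(y_j,y_{j'})$ for two indices $j,j'\in J_l$. Now apply \eqref{ac} again, to the system defining $\Lambda_S$, freezing the variables $y_j,y_{j'}$, which carry Lebesgue measure. All variables other than $y_0$ then carry Lebesgue measure, and (L2) gives \eqref{kernel} with type (b). This proves the claim.

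The claim has two consequences for $m_l$-almost every $(y_0,V,W)$ with $\Phi_l>0$. The conditional law of $v_l$ is a.c. with respect to the conditional law of $Q_l$ given $W$. Also, the a.c. part of the $W$-marginal of $Q_l$ has positive density at $W$. Under $\mathbf m$, the spaces $W_l$ are independent and uniform given $y_0$. Hence, in our random configuration, the law of $(y_0,v_1,\dots,v_b)$ is a.c. with respect to
\[
d\eta(y_0)\prod_lQ_l(y_0;dv_l).
\]

We deduce that the law of $v$ given $y_0$ is a.c. This is clear if some kernel has type (b). Otherwise $v$ is a sum of at least two independent terms $(a_jy_j,c_jy_j)$, and it suffices to treat the sum of two of them. Projection from $y_0$ is a stereographic projection of the quadric containing $\mathcal Y$. So the image of $\eta$ in $\PP(\R^N/\R y_0)=\PP^d$ has dimension at least $\sigma>d-1$. By (O) and (M), the line through two independent points of this image has an a.c. law. A Gaussian pair of vectors in the corresponding two-dimensional subspace then has an a.c. law too.

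Let $\Pi$ be the projective $2$-plane spanned by $y_0$ and the two components of $v$. Given $y_0$, its law is a.c. with respect to the uniform law. It has codimension $d-1<\sigma$ in $\PP^{d+1}$, so by (M) it almost surely contains infinitely many points of $\mathcal Y$. Each $x_j$ with $j\notin J$ is orthogonal to $\Pi$. For $j\in J$ we have $a_j\ne0$, so $x_j^\perp\cap\Pi$ is a projective line, and it contains at most two points of the quadric. Hence some $y\in\mathcal Y\cap\Pi$ has $x_j\cdot y\ne0$ exactly for $j\in J$.

There are finitely many sets $J$, so the $d+1$ points of $E$ corresponding to the $x_i$ are almost surely shattered.
\end{proof}

\section{Proofs of Theorems \ref{three} and \ref{general}}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose unit spheres shatter $x_1,\dots,x_4\in\R^3$. Let $y_0$ be the center of a sphere through all four points, and $y_j$ the center of one through all but $x_j$. The vectors $\tilde x_i$ are linearly independent and orthogonal to $y_0^*$, so the $x_i$ are affinely independent. Hence $y_j$ is the reflection of $y_0$ in the face opposite $x_j$.

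These nine-point configurations form a semialgebraic family of dimension at most $3+4\cdot2=11$. The horizontal rigid motions act on it with three-dimensional orbits, and they preserve heights. So the vectors of nine heights form a set of dimension at most $8$.

The only possible coincidences among the nine points are $x_j=y_j$. If one occurs, then $|x_j-y_0|=1$, and the other $x_i$ lie on the circle at distance $1$ from $x_j$ and $y_0$. This family has dimension at most $3+2+3=8$, so the heights form a set of dimension at most $5$. At least six of the points are distinct, since otherwise $\R^3$ would contain five equidistant points.

In every case, the Tarski--Seidenberg theorem shows that the heights of the distinct points satisfy one of finitely many non-trivial polynomial equations with rational coefficients. Rescaling by all rational $t$ gives countably many such equations of bounded degree $\Delta$. By M\'ath\'e's theorem \cite{Mathe}, there is a compact set $C\subset\R$ of dimension $1/\Delta$ containing no solution of any of them in distinct points. By \cite{BDE}, there is a continuous $f:C\to\R^2$ whose graph $E=\{(f(h),h):h\in C\}$ has dimension $2+\dim C$. Distinct points of $E$ have distinct heights, so $E$ has the required property.
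\end{proof}

For Theorem \ref{general} we need the following lemma. A special case of the second assertion, in a weaker form, is Corollary 1.2 of \cite{Ren}.

\begin{lemma}\label{span}
Let $\nu$ be a compactly supported irreducible probability measure on $\R^n$ with $\dim\nu\ge s>e$. Here $e\ge1$ is an integer, and we put $\ell=n-e$. Then the $\ell$-plane spanned by $\ell+1$ independent $\nu$-random points has an a.c. law. Moreover, $\nu_\Pi$ is irreducible in $\Pi$ for almost every $\ell$-plane $\Pi\in\cS(\nu)$.
\end{lemma}

\begin{proof}
Let $A_j$ be the affine span of independent points $z_1,\dots,z_j$, and let $P_j$ be the radial projection from $A_j$ to $\PP^{n-j}$, with $P_0$ the identity. Radial projections preserve irreducibility. Iterating (R), we almost surely have $\dim(P_j)_*\nu\ge\min(s,n-j)$, which exceeds $e$ when $j<\ell$.

Let $\omega_j$ be the measure on $\ell$-planes containing $A_j$ which is invariant under the isometries fixing $A_j$. Then $\int\omega_{j+1}\,d\nu(z_{j+1})\ll\omega_j$. For $j<\ell$ this is (M) applied to $(P_j)_*\nu$, and for $j=\ell$ it is (O) applied to $(P_{\ell-1})_*\nu$. The first assertion follows.

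Next, $\int\dist(z,A_j)^{-e}d\nu(z)<\infty$ almost surely for $1\le j\le\ell$. Indeed, with the convention $\dist(z,A_0)=1$,
\[
\dist(z,A_j)\approx\dist(z,A_{j-1})\dist(P_{j-1}z,P_{j-1}z_j).
\]
By induction, $\dist(\cdot,A_{j-1})^{-e}\nu$ is finite and equivalent to $\nu$. Its image under $P_{j-1}$ has dimension greater than $e$, and hence has finite $e$-potential almost everywhere.

Let $\nu'_\Pi$ be the weak limit of $\delta^{-e}\nu|_{\{\dist(\cdot,\Pi)\le\delta\}}$, or zero if there is no limit. For almost every $\Pi\in\cS(\nu)$ it is equivalent to $\nu_\Pi$. For $z\notin A_j$, the measure $\delta^{-e}\omega_j|_{\{\Pi:\dist(z,\Pi)\le\delta\}}$ has mass $O(\dist(z,A_j)^{-e})$. It converges to a multiple of the invariant measure on the planes containing $A_j$ and $z$. By Fatou's lemma and dominated convergence,
\[
d\nu'_\Pi(z_{j+1})\,d\omega_j(\Pi)\ll d\omega_{j+1}(\Pi)\,d\nu(z_{j+1})\qquad(0\le j\le\ell).
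\]
Iterating gives $\int(\nu'_\Pi)^{\ell+1}d\omega_0(\Pi)\ll\nu^{\ell+1}$. So $\ell+1$ independent points of a typical slice are almost surely affinely independent, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $m=\max(\lceil d/2\rceil+1,k-1)$. We shatter $m+1$ points. Take a Frostman measure on $E$ of exponent $s>m$, and lift it by $x\mapsto(x,|x|^2)$. Restrict it to an affine subspace of the smallest dimension $n\le d+1$ that has positive mass, and normalize. After a rigid motion, we are in the first setting of Lemma \ref{radius} if this subspace is vertical, and in the second otherwise. In both cases $\nu=p_*\mu$ is irreducible in $\R^n$.

Put $\ell=m-1$ and $e=n-\ell$. Then $2\le e\le d+2-m\le m<s$, so Lemmas \ref{radius} and \ref{span} apply. Fix $\tau=t^2$ in the interval of Lemma \ref{radius}. Since $\rho_\tau$ is a.c., there is a hyperplane $H_0=H_{y_0,\tau}$, with $y_0\in E$, such that the uniform measure $\omega$ on $\ell$-planes in $H_0$ has these properties:
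\begin{enumerate}[(i)]
\item $\omega(\cS(\nu))>0$;
\item for $\omega$-almost every $\Pi\in\cS(\nu)$, the slice $\nu_\Pi$ is supported on $\supp\nu$, is irreducible in $\Pi$, and has dimension at least $s-e$;
\item $\omega$-almost every $\Pi$ lies in infinitely many of the hyperplanes $H_{y,\tau}$, $y\in\supp\mu$.
\end{enumerate}

Let $\nu_0$ be the normalization of $\int_{\cS(\nu)}\nu_\Pi\,d\omega(\Pi)$. By (ii), it is irreducible in $H_0$. A Borel subset of $H_0$ of dimension less than $s-1$ meets almost every $\Pi$ in dimension less than $s-e$ (\cite{Mat}, Theorem 7.7). So $\dim\nu_0\ge s-1>e-1$. By Lemma \ref{span} in $H_0$ and by (iii), any $m$ independent $\nu_0$-random points almost surely lie in some $H_{y,\tau}\ne H_0$. We choose this hyperplane measurably in terms of those points.

Now take independent $\nu_0$-random points $z_1,\dots,z_{m+1}$. They all lie in $H_0$. Given a proper subset $I$ of the indices, complete $(z_i)_{i\in I}$ to $m$ points using new independent samples, and take the corresponding hyperplane $H_{y,\tau}\neq H_0$. The points $z_j$ with $j\notin I$ are independent of it, so by irreducibility they almost surely miss it. The points $p^{-1}(z_i)\in E$ are therefore almost surely shattered.
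\end{proof}

\end{document}
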